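# The High-SNR Sum Capacity of the Symmetric $K$-User Gaussian Interference Channel via Discrete Signaling and Treating Interference as Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real symmetric Gaussian interference channel with $K\ge3$ users, cross gain $g$ and power $P$ is considered. For almost every $g$ with $(K-1)g^2\ge1$, its sum capacity is shown to be
$$\frac K4\log_2\Big(\Big(g^2+\frac1{K-1}\Big)P\Big)+o(1),\qquad P\to\infty .$$
This value is approached by discrete inputs with receivers that treat interference as noise (TIN). To our knowledge, this is the first capacity result with a vanishing gap for a fully connected constant channel whose degrees of freedom require interference alignment. For almost every weaker gain, the high-SNR sum capacity is determined to within half a bit per user, whatever the value of $K$. The sum capacity stays within a constant of $\frac K4\log_2P$ if and only if $g$ is neither rational nor a Liouville number. The converse applies to all codes and blocklengths. It shows that aligning $m$ interferers costs $\frac12\log_2m$ bits at each receiver. The results also cover other symmetric networks, including hexagonal cellular arrays.

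## I. Introduction

The simplest fully connected network in which interference must be aligned is the symmetric $K$-user Gaussian interference channel (G-IC),
$$Y_k=X_k+g\sum_{j\ne k}X_j+Z_k,\qquad k=1,\dots,K. \tag{1}$$
All variables are real. The gain $g\neq0$ is fixed and known everywhere, each input has average power at most $P$, and $Z_k$ is standard Gaussian noise.

For $K=2$, the capacity region is known exactly when $g^2\ge1$ [2], [3], and to within half a bit otherwise [4]. This paper proves high-SNR counterparts of both statements for the sum capacity with any number of users.

### A. Motivation

Qiu, Huang and Yuan [1], following Dytso, Tuninetti and Devroye [5], showed that discrete inputs with TIN come within a constant gap of the capacity of the two-user real G-IC. Their work suggests two questions. Do such inputs remain good when several interferers must be aligned? Can the gap be made to vanish?

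The second question needs a new converse. When $m$ users send points of a common lattice, their sum lies in the same lattice but is $\sqrt m$ times wider. It therefore occupies $\frac12\log m$ more bits than one codeword. Two-user bounds cannot show whether this loss is unavoidable.

### B. Relevant Works

The sum capacity of (1) is known exactly under very weak interference [6] and very strong interference [7]. For fixed $g$, both conditions fail once $P$ is large. The generalized degrees of freedom were found in [8]. For almost every fixed $g$, the sum capacity is $\frac K4\log P+o(\log P)$, whereas rational gains give a smaller pre-log factor [9]–[11].

The closest result is due to Ordentlich, Erez and Nazer [12]. They approximate the symmetric capacity to within $c+9+\log K$ bits at every SNR. Their approximation excludes an SNR-dependent outage set of gains, whose measure tends to zero as $c\to\infty$, and their upper bound is the two-user one. Further genie-aided upper bounds are given in [13].

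Several of our tools have precedents. The entropy calculus for sums comes from [14], [15]. Tao [14] proved that adding two i.i.d. integer variables of large entropy gains at least $\frac12-o(1)$ bits in total. We need a gain *per channel use*, uniformly in the blocklength. The idea of looking for scales at which convolution adds little entropy is Hochman's [16]. Digit expansions of a multiplier are used in [17], [11], and the energy method for random projections goes back to [18].

### C. Contributions

- We find the sum capacity up to $o(1)$ for almost every $g$ with $(K-1)g^2\ge1$. The threshold involves the *total* interference power, so each cross link may be much weaker than the direct link. Below the threshold, our bounds differ by less than half a bit per user.
- We prove that the alignment loss is unavoidable. A nearly optimal input must look continuous at some high power level and discrete at some low power level. This transition forces a deficit of $\frac12\log m$ in the entropy power inequality.
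- We construct discrete inputs by projecting a lattice of rank $n+2$ onto $n$ channel uses. The two extra ranks remove the SNR-dependent outage set, at a cost that vanishes as $n$ grows.
- We identify all gains for which $\frac K4\log P$ is a constant-gap approximation. For these gains, scalar discrete inputs with TIN are constant-gap optimal.

### D. Paper Organization

Section II states the capacity results. Section III presents the scheme and Section IV proves the converse. Section V concludes. Supporting proofs are in the appendices.

### E. Notations

Logarithms are to base 2, and $x^+=\max\{x,0\}$. Entropy and differential entropy are written $H$ and $h$. The letters $Z,Z'$ denote standard Gaussian vectors independent of all other variables.

## II. The High-SNR Sum Capacity

### A. Channel Model

Our proofs cover a larger class than (1). Place the $K$ users on a vertex-transitive graph of degree $m$ that contains a triangle, and let
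$$Y_k=X_k+g\sum_{j\sim k}X_j+Z_k. \tag{2}$$
The complete graph gives (1), with $m=K-1\ge 2$. A hexagonal cellular array wrapped on a torus gives $m=6$. Put
$$u=mg^2,\qquad R^*(P)=\frac14\log\frac{(1+u)P}{m}.$$

Let $C(P)$ be the sum capacity divided by $K$. Let $T_n(P)$ be the supremum of $\frac1nI(X_k;Y_k)$ when the users draw their inputs independently from one finitely supported law on $\mathbb R^n$ with $\mathbb E\|X_k\|^2\le nP$. This rate is achieved by single-user random codes and TIN, without time-sharing. Hence $T_n(P)\le C(P)$.

**Definition 1.** A number $g$ has *type* $\theta\in(0,1)$ if there is $c>0$ with $|p+gq|\ge c|q|^{-1/\theta}$ for all integers $p$ and $q\ne0$. It is *Diophantine* if it has some type. It is a *Roth number* if it has every type $\theta<1$.

Almost every real number is a Roth number, and so is every algebraic irrational [19]. The non-Diophantine numbers are the rationals and the Liouville numbers.

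### B. Main Results

**Theorem 1.** Let $g$ be a Roth number. If $u\ge1$, then
$$\lim_{P\to\infty}\big(C(P)-R^*(P)\big)=0 .$$
If $u<1$, then
$$\frac14\log\frac{(1+u)^2}{4u}\le\liminf_{P\to\infty}(C-R^*)\le\limsup_{P\to\infty}(C-R^*)\le\frac14\log\frac1u ,$$
and the two ends differ by $\frac12\log\frac2{1+u}<\frac12$. In both cases the lower bound is approached by discrete inputs with TIN.

**Theorem 2.** Let $g\ne0$. Then $C(P)-\frac14\log P$ is bounded on $P\ge1$ if and only if $g$ is Diophantine. In that case $C(P)-T_1(P)$ is bounded on $P>0$ by a constant depending only on $g$ and $m$.

*Proof of Theorems 1 and 2.* Combine Theorems 3 and 4 below. In Theorem 3, take $\tau=0$ if $u\ge1$, and $\tau^2=\frac{1-u}{u(1+u)}$ otherwise. The latter choice gives $\nu=1/u$ and $1+u\tau^2=2/(1+u)$. ∎

**Example 1.** For $K=3$ and $g=\sqrt2$, the sum capacity is $\frac34\log(2.5P)+o(1)$. The two-user bound gives $\frac34\log(3P)+o(1)$, so it is not tight.

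**Remark 1.** The rate $R^*$ solves $R+(R+\frac12\log m)=\frac12\log((1+u)P)$. The desired signal and the aligned interference together fill the received signal space.

## III. Achievability

### A. Main Result

**Theorem 3.** Fix $\tau\ge0$ and put $\nu=1+(1+u)\tau^2$.

(a) If $g$ is a Roth number, then for every $n\geq1$,
$$\liminf_{P\to\infty}\big(T_n(P)-R^*(P)\big)\ge\frac14\log\frac{\nu}{(1+u\tau^2)^2}-\frac{c_m}{\sqrt n},$$
where $c_m$ depends only on $m$.

(b) If $g$ is Diophantine, then $\liminf_{P\to\infty}(T_1(P)-R^*(P))>-\infty$.

### B. Proposed Scheme

Choose a rank $r\ge n+2$ and a type $\theta$ of $g$ with $\theta r>n+1$. For (a) we take $r=n+2$. For (b) we take $n=1$ and $r$ large. Define $\sigma$ by
$$r\log\big(2\pi e\sigma^2\sqrt m\big)=\frac n2\log\frac{(1+u)P}{\nu}. \tag{3}$$
Then $\sigma\to\infty$ as $P\to\infty$.

Let $U_k\in\mathbb Z^r$ have i.i.d. entries, each obtained by rounding an $\mathcal N(0,\sigma^2)$ variable to the nearest integer. Let $W_k\in\mathbb R^n$ be standard Gaussian. Let $O$ consist of the first $n$ rows of a uniformly random $r\times r$ orthogonal matrix, common to all users. User $k$ sends
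$$X_k=aOU_k+\tau W_k,\qquad a=\frac{\sqrt{P-\tau^2}}{\sigma+1/2}.$$
The power constraint holds for every value of $O$. At the end of the proof we fix $O$ and pass to a finite constellation.

Put $\Sigma=\sum_{j\sim1}U_j$ and $V=U_1+g\Sigma$. Receiver 1 observes
$$Y_1=aOV+N,\qquad N\sim\mathcal N(0,\nu I_n).$$
Since $g$ is irrational, $V$ determines $(U_1,\Sigma)$. The following moment bound takes the place of a minimum-distance bound.

**Proposition 1.** Let $V'$ be an independent copy of $V$. Then $\mathbb E\big[(\sigma/\|V-V'\|)^{n+1}\mathbf 1\{V\ne V'\}\big]$ is bounded over $\sigma\ge1$.

*Proof.* See Appendix B. ∎

### C. Proof of Theorem 3

Limits are taken as $P\to\infty$, with $n$ and $r$ fixed.

*1) Reducing to an equivocation.* Given $O$, we have $I(X_1;Y_1)=I(U_1,W_1;Y_1)\ge I(V,W_1;Y_1)-H(\Sigma)$. Therefore
$$I(X_1;Y_1|O)\ge H(U_1)+\frac n2\log\frac{\nu}{1+u\tau^2}-H(V|Y_1,O). \tag{4}$$
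The entropy of a rounded variable is at least the differential entropy of the original. An integer variable of variance $s^2$ has entropy at most $\frac12\log2\pi e(s^2+\frac1{12})$. With (3), these facts give
$$H(U_1)\ge\frac n4\log\frac{(1+u)P}\nu-\frac r4\log m,\qquad H(V)\le\frac n2\log\frac{(1+u)P}\nu+o(1). \tag{5}$$

*2) Averaging over the projection.* Let $p$ be the mass function of $V$, and let $\varphi$ be the density of $N$. By Bayes' rule,
$$H(V|Y_1,O)=\mathbb E\log\Big(1+\frac{\Psi}{p(V)\varphi(N)}\Big),\qquad \Psi=\sum_{v'\ne V}p(v')\,\varphi\big(aO(V-v')+N\big).$$
For $w\ne0$, the vector $Ow$ has density proportional to $(1-\|y\|^2/\|w\|^2)^{(r-n-2)/2}$ on the ball of radius $\|w\|$. This density is at most $\kappa\|w\|^{-n}$, where $\kappa$ depends only on $n$ and $r$. When $r=n+2$, we can take $1/\kappa$ to be the volume of the unit ball of $\mathbb R^n$.

It follows that $\mathbb E_O\,\varphi(aOw+N)\le\kappa(a\|w\|)^{-n}$. Hence $\Xi=a^n(1+\|V\|)^n\Psi/\kappa$ satisfies
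$$\mathbb E\,\Xi\le\mathbb E\Big[\frac{(1+\|V\|)^n}{\|V-V'\|^n}\mathbf 1\{V\ne V'\}\Big].$$
All moments of $\|V\|/\sigma$ are bounded. By Proposition 1 and Hölder's inequality, the integrand is uniformly integrable. Its mean therefore tends to $\mathbb E[\|Z\|^n/\|Z-Z'\|^n]$, with $Z,Z'\in\mathbb R^r$. This limit is at most 1, because $\|x\|^{-n}$ is superharmonic on $\mathbb R^r$ for $r\ge n+2$ and $Z'$ is rotation invariant.

Define
$$\Theta=-\log p(V)-\log\varphi(N)-n\log\big(a(1+\|V\|)\big)+\log\kappa .$$
Since $\log(1+\Xi2^\Theta)\le\log(1+\Xi)+\Theta^+$, Jensen's inequality gives
$$H(V|Y_1,O)\le1+\mathbb E\,\Theta^++o(1). \tag{6}$$

*3) Bounding $\Theta$.* We split $\Theta$ into four terms.

The first term is $-\log p(V)-H(V)$. Each entry $\zeta$ of $U_1$ or $\Sigma$ has a mass function $f\le1/\sigma$ and second moment $O(m\sigma^2)$. Splitting at $|\zeta|=2^{t/3}\sigma$ gives
$$\Pr\{\sigma f(\zeta)<2^{-t}\}=O(m2^{-2t/3}),\qquad t\ge0.$$
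Thus $\log f(\zeta)$ has variance $O_m(1)$. By independence, the first term has mean absolute value $O_m(\sqrt r)$.

The second term is $-\log\varphi(N)-h(N)$. Its mean absolute value is $O(\sqrt n)$.

The third term is $-n\log Q$, where $Q=(1+\|V\|)/(\sigma\sqrt{r(1+u)})$. The variable $Q$ tends in law to $\sqrt{\chi_r^2/r}$. Also $\Pr\{1+\|V\|\le t\}\le3t/\sigma$ for all $t>0$, so $(-\log Q)^+$ is uniformly integrable. The positive part of this term therefore has limiting mean $O(n/\sqrt r)$.

The fourth term is a constant. By (5) and $a\sigma\sim\sqrt P$, it equals
$$H(V)+h(N)-n\log\big(a\sigma\sqrt{r(1+u)}\big)+\log\kappa\le\frac n2\log\frac{2\pi e}r+\log\kappa+o(1).$$
For $r=n+2$, Stirling's formula bounds the right side above by $O(\log(n+1))$.

*4) Conclusion.* By (6), $\limsup H(V|Y_1,O)$ is finite, and it is $O_m(\sqrt n)$ when $r=n+2$. Substituting this and (5) into (4) gives the stated rates on average over $O$. Some fixed $O$ does at least as well, and it gives the same rate to every user.

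Finally, truncate $X_k$ and round its entries toward zero on a fine grid. This does not increase the power. Mutual information is lower semicontinuous under weak convergence, so the loss in rate can be made arbitrarily small. ∎

## IV. The Converse

### A. Main Result

**Theorem 4.** Let $g\ne0$ be arbitrary.

(a) $\limsup_{P\to\infty}(C(P)-R^*(P))\le\frac14(\log\frac1u)^+$.

(b) If $g$ is not Diophantine, then $\liminf_{P\to\infty}(C(P)-R^*(P))=-\infty$.

By Fano's inequality, it suffices to bound $R=\frac1{nK}\sum_kI(X_k;Y_k)$ for independent, finitely supported $X_k\in\mathbb R^n$ with $\mathbb E\|X_k\|^2\le nP$. **No constant below depends on $n$ or on the inputs.**

We first symmetrize. Concatenate one independent block for each automorphism $\pi$ of the graph, and let user $k$ send a copy of $X_{\pi(k)}$ in that block. This preserves $R$. Afterwards $I(X_k;Y_k)$, $h(X_k+tZ)$ and $h(\sum_{j\sim k}X_j+tZ)$ do not depend on $k$. Label the users so that $1,2,3$ form a triangle.

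### B. Entropy Above a Power Level

A *signal* is a square-integrable random vector $V\in\mathbb R^n$ together with side information $T_V$, which may be empty. Its variance is $\operatorname{var}V=\frac1n\mathbb E\|V-\mathbb E[V|T_V]\|^2$. We write $V\oplus W$ for the sum of independent copies of two signals, with both pieces of side information retained. Define
$$E_x(V)=\tfrac1nI(V;V+2^xZ\,|\,T_V),\qquad \delta_x(V\|W)=E_x(V\oplus W)-E_x(W).$$
Thus $E_x(V)$ counts the bits of $V$ above amplitude $2^x$. For independent copies,
$$\delta_x(V\|W)=\tfrac1nI(V;V+W+2^xZ\,|\,T_V,T_W). \tag{7}$$
Both $E_x$ and $\delta_x$ are nonincreasing in $x$, and $E_x$ is 1-Lipschitz. These and other basic rules are collected in Lemma 1 of Appendix A. We use them freely.

Put $S=\sum_{j\sim1}X_j$, $L=\frac12\log P$ and $\lambda=\frac12\log m$. Define
$$e(x)=E_x(X_1),\qquad D(x)=E_x(S)-e(x),\qquad G(x)=E_{x+\lambda}(S)-e(x),$$
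$$d(x)=\sum_{1\le i<j\le3}\delta_x(X_i\|X_j).$$
By the symmetrization, $\delta_x(X_i\|X_j)=\delta_x(X_j\|X_i)$ and $D(x)=\delta_x(S-X_2\|X_2)$. So $d$ and $D$ are nonnegative and nonincreasing. Any two members of the triangle interfere at the third, which gives $d\le3D$.

The function $G$ is the deficit in the entropy power inequality. It too is nonnegative and nonincreasing. To see this, put $t=4^x$ and let $\mathcal J$ denote Fisher information. De Bruijn's identity, $\frac{d}{dt}h(X+\sqrt tZ)=\frac{\log e}2\mathcal J(X+\sqrt tZ)$, shows that $dG/dt$ is a positive multiple of
$$m\,\mathcal J(S+\sqrt{mt}\,Z)-\mathcal J(X_1+\sqrt t\,Z).$$
This is at most zero by Stam's inequality, $1/\mathcal J(\sum_jA_j)\ge\sum_j1/\mathcal J(A_j)$ for independent $A_j$. (See [20] for both facts.) Moreover $G(x)\to0$ as $x\to\infty$.

Since $D(x+\lambda)=G(x)+e(x)-e(x+\lambda)$, we obtain
$$G(x)\ge\big[e(y)-e(y+\lambda)\big]-\big[e(x)-e(x+\lambda)\big],\qquad x\le y. \tag{8}$$

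Write $X_j^y$ for the signal $X_j$ with side information $X_j+2^yZ'$. It represents the part of $X_j$ below level $y$. The next proposition is the main step. It concerns a range of levels on which $d$ is almost constant. On such a range, the entropy of a real linear combination is controlled by the slope of $e$ at the top.

**Proposition 2.** Let $A\ge1$ and $\epsilon\in(0,1)$. There are an integer $\ell\ge\lambda/\epsilon$ and numbers $\eta,\Lambda>0$, depending only on $A,\epsilon,g,m$, with the following property. Suppose that
$$d(a)\le A,\qquad d(a)-d(b)\le\eta,\qquad a+\Lambda\le x\le y\le b-\Lambda .$$
Then
$$E_x(X_1^y\oplus gX_2^y)\le(\alpha(y)+\epsilon)(y-x)+\Lambda,\qquad \alpha(y)=\frac{e(y+\ell)-e(y+2\ell)}{\ell}.$$

*Proof.* See Appendix C. ∎

### C. Proof of Theorem 4

*1) Properties of nearly optimal inputs.* Put $x_0=-\frac12\log u$ and $\Gamma=\frac12\log(1+(1+u)P)$. We have $R=E_0(X_1+gS)-E_0(gS)$ and $E_0(gS)=e(x_0)+G(x_0)$. Hence
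$$2R=\Gamma+x_0^+-G(x_0)-\big[\Gamma-E_0(X_1+gS)\big]-\big[e(0)-R\big]-\big[e(x_0)+x_0^+-e(0)\big]. \tag{9}$$
All four subtracted terms are nonnegative.

Suppose that $P\ge1$ and $R\ge L/2-B_0$ for a fixed $B_0$. Then each subtracted term is bounded. So is $D(-\log|g|)$, which is at most $G(x_0)+\lambda$. We also have
$$E_0(X_1+gS)\le E_0(X_1+gX_2)+D(-\log|g|),\qquad R\le\delta_0(X_1\|gX_2).$$
Consequently there is a constant $A\ge1+|x_0|+\big|\log|g|\big|$, depending only on $B_0,g,m$, such that
$$E_0(X_1+gX_2)\ge L-A,\qquad d(x)\le A\quad\text{for }x\ge A, \tag{10}$$
$$\delta_0(X_1\|gX_2)\ge e(0)-A,\qquad e(0)\le L/2+A. \tag{11}$$
For part (a) we may take $B_0=\lambda/2$, since otherwise $R\le R^*$ already. By (9), it remains to show that $G(x_0)\ge\lambda-o(1)$.

*2) Selecting two ranges of levels.* Fix $\epsilon\in(0,\frac1{15})$, and take $\ell,\eta,\Lambda$ from Proposition 2. Put
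$$M=11/\epsilon^2,\qquad v_i=M^i(4\Lambda+2A+2\ell+1),\qquad 0\le i\le\lceil A/\eta\rceil .$$
Take $L$ so large that every interval $[v_i,Mv_i]$ lies in $[0,L/3]$. By (10) and the pigeonhole principle, $d$ varies by at most $\eta$ on one of the intervals $[v_i,Mv_i]$. The same holds on one of the intervals $[L-Mv_i,L-v_i]$.

*3) A high level with slope near one.* Let $[L-Mv,L-v]$ be the upper interval. Put $x=L-Mv+\Lambda$ and $y=L-v-\Lambda$. Revealing the two pieces of side information costs at most $2e(y)$, and $e(y)\le L-y+\frac12$. By (10) and Proposition 2,
$$Mv-\Lambda-A\le E_x(X_1+gX_2)\le2e(y)+E_x(X_1^y\oplus gX_2^y)\le2v+3\Lambda+1+(\alpha(y)+\epsilon)Mv .$$
Since $v\ge4\Lambda+A+1$, this gives
$$\alpha(y)\ge1-\epsilon-3/M\ge1-2\epsilon. \tag{12}$$

*4) A low level with slope near zero.* Now let $[v,Mv]$ be the lower interval. Put $x=v+\Lambda$ and $F(z)=e(0)-e(z)$, so that $0\le F(z)\le z$ for $z\ge0$.

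For $x\le y\le Mv-\Lambda$, revealing the side information in (7) gives
$$\delta_0(X_1\|gX_2)\le e(y)+E_0(X_1^y\oplus gX_2^y)-E_0(gX_2^y).$$
By Proposition 2 and the Lipschitz bound, the middle term is at most $x+(\alpha(y)+\epsilon)y+\Lambda$. By Lemma 3(a), $E_0(gX_2^y)\ge F(y)-A$. With (11), we get
$$2F(y)\le(\alpha(y)+\epsilon)y+v+2\Lambda+2A. \tag{13}$$

Let $k_0=\lceil2v/(\epsilon\ell)\rceil$ and $k_1=\lceil3k_0/\epsilon\rceil$, so that $k_1\ell\le10v/\epsilon^2$. Put
$$\alpha_k=\alpha((k-1)\ell)=\frac{F((k+1)\ell)-F(k\ell)}\ell .$$
For $k_0\le k\le k_1$, we may apply (13) at $y=(k-1)\ell$. Using $F(k\ell)\le F(y)+\ell$, we obtain
$$2F(k\ell)\le(\alpha_k+\epsilon)k\ell+2v\le(\alpha_k+2\epsilon)k\ell .$$
Thus $\Phi_k=F(k\ell)-2\epsilon k\ell$ satisfies $\Phi_{k+1}-\Phi_k\ge2\Phi_k/k$. Equivalently, $\Phi_k/(k(k+1))$ is nondecreasing on this range.

Suppose that $\alpha_k>6\epsilon$ for all $k_0\le k<2k_0$. Then $\Phi_{2k_0}\ge2\epsilon k_0\ell$, and so
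$$\Phi_{k_1}\ge\frac{\epsilon\ell\,k_1(k_1+1)}{2k_0+1}>k_1\ell .$$
This contradicts $F(k_1\ell)\le k_1\ell$. Hence
$$\alpha_k\le6\epsilon\quad\text{for some }k_0\le k<2k_0. \tag{14}$$

*5) Proof of part (a).* Each of (12) and (14) concerns a window of length $\ell$. Cut each window into $\lfloor\ell/\lambda\rfloor$ intervals of length $\lambda$ and a remainder shorter than $\lambda\le\epsilon\ell$. Since $e$ is 1-Lipschitz, we find levels $x_0\le x\le y$ with
$$e(y)-e(y+\lambda)\ge(1-3\epsilon)\lambda,\qquad e(x)-e(x+\lambda)\le12\epsilon\lambda .$$
By (8), $G(x_0)\ge G(x)\ge(1-15\epsilon)\lambda$. Then (9) gives
$$2R\le\Gamma+x_0^+-(1-15\epsilon)\lambda$$
for all large $P$, uniformly in $n$ and in the inputs. Letting $\epsilon\to0$ proves (a).

*6) Proof of part (b).* Suppose that $C(P)-L/2$ is bounded below for large $P$. Then for every large $P$ there are inputs satisfying (10) and (11), with one constant $A$.

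Since $g$ is not Diophantine, for each $\mu\ge1$ there are integers $p$ and $q\ge2$ with $|g-p/q|\le q^{-\mu}$. Take $L=\mu\log q$. Let $J$ be the least integer with $2^J>\max\{q,|p|\}$, and put $y=J+A+1$. Then $(qg-p)X_2$ has variance at most $q^2\le4^y$.

At level $A+1$, Lemma 3(d) and (10) give $\delta(\pm X_i\|X_3)\le A+1$ for $i=1,2$. At the same level, Lemma 1(c),(d) gives
$$\delta(2X_3\|X_3)\le\delta(2X_3\|X_1\oplus X_2)+\delta(X_1\oplus X_2\|X_3)\le2A .$$
Apply Lemma 2 with $\ell=1$ and $W=X_3$. It yields
$$E_y(qX_1\oplus qgX_2)\le e(y)+2AJ+2+2J(A+1).$$
Since $J=O(\log q)$, (10) and (11) imply
$$L-A\le E_{\log q}(qX_1\oplus qgX_2)\le L/2+O(\log q).$$
The implied constant does not depend on $\mu$ or $q$. As $L=\mu\log q$, this fails for large $\mu$. ∎

## V. Concluding Remarks

For almost every gain with $(K-1)g^2\ge1$, we have determined the sum capacity of the symmetric $K$-user G-IC up to a term that vanishes at high SNR. Discrete signaling with TIN approaches it, and the loss that lattice alignment incurs is shared by every code.

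The result has limits. The speed of convergence depends on $g$ and $m$, and our proof gives no useful estimate at moderate SNR. For $mg^2<1$, a gap of less than half a bit remains. Complex gains and asymmetric networks are not treated.

## Appendix A: Useful Lemmas

**Lemma 1.** The following hold for all signals.

(a) $E_x(V)$ is nonincreasing in $x$, and $E_x(V)+x$ is nondecreasing. Also $E_x(cV)=E_{x-\log|c|}(V)$ for $c\ne0$, and $E_x(V)\le\frac12\log(1+4^{-x}\operatorname{var}V)$.

(b) $\delta_x(V\|W)$ is nonnegative and nonincreasing in $x$, and $\delta_x(V\|W\oplus U)\le\delta_x(V\|W)$.

(c) $\delta_x(V\oplus U\|W)\le\delta_x(V\|W)+\delta_x(U\|W)$, and $\delta_x(V\|W)\le\delta_x(V\|U)+\delta_x(U\|W)$.

(d) If $\sum_j4^{x_j}\le4^x$, then for real $c_j$,
$$\delta_x\Big(\big(\textstyle\sum_jc_j\big)V\,\Big\|\,\bigoplus_jW_j\Big)\le\sum_j\delta_{x_j}(c_jV\|W_j).$$

*Proof.* Part (a) follows from data processing, the monotonicity of $h(V+2^xZ|T_V)$ in $x$, and the Gaussian maximum-entropy bound. Part (b) is data processing in (7).

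For (c), note that $\delta_x(V\oplus U\|W)=\delta_x(V\|U\oplus W)+\delta_x(U\|W)$, and that the left side is at least $\delta_x(V\|W)$. Both claims now follow from (b).

For (d), consider the observations $c_jV+W_j+2^{x_j}Z_j$ with independent noises. They are independent given $V$ and all the side information. So they carry jointly at most the sum of their separate informations about $V$. Add them up and apply data processing. ∎

**Lemma 2.** Let $\ell,J\ge1$ be integers, and put $x=y-(J-1)\ell-1$. For $i=1,2$, let $V_i$ be a signal, $t_i$ a real number and $p_i$ an integer, with $|p_i|<2^{J\ell}$ and $\operatorname{var}((t_i-p_i)V_i)\le4^y$. Then, for every signal $W$,
$$E_y(t_1V_1\oplus t_2V_2)\le E_y(W)+(J-1)\,\delta_x(2^\ell W\|W)+2+J\sum_{i=1}^2\ \max_{c\in\mathbb Z,\ |c|<2^\ell}\delta_x(cV_i\|W).$$

*Proof.* Put $B=\bigoplus_{j=0}^{J-1}2^{j\ell}W$. By Lemma 1(b),(c), the left side is at most $E_y(B)+\sum_i\delta_y(t_iV_i\|B)$.

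Add the summands of $B$ one at a time. The $j$th increment is at most $\delta_y(2^{j\ell}W\|2^{(j-1)\ell}W)$, which is at most $\delta_x(2^\ell W\|W)$. This bounds $E_y(B)$ by the first two terms.

Next write $t_i=(t_i-p_i)+\sum_{j=0}^{J-1}c_j2^{j\ell}$ with integers $|c_j|<2^\ell$, and apply Lemma 1(d). Pair the remainder with the zero signal and noise variance $4^y/2$. It contributes at most $\frac12\log3<1$. Pair digit $j$ with $2^{j\ell}W$ and noise variance $4^y2^{j-J-1}$. After rescaling, its level is $y+\frac{j-J-1}2-j\ell\ge x$. So it contributes at most $\delta_x(c_jV_i\|W)$. ∎

**Lemma 3.** Let $i,j\in\{1,2,3\}$ be distinct.

(a) $\operatorname{var}X_j^y\le4^y$. For $x\le y$, we have $0\le E_x(X_j^y)-(e(x)-e(y))\le\frac12$.

(b) If $x\le y$ and $\operatorname{var}V\le4^y$, then $\delta_x(V\|X_i^y)\le\delta_x(V\|X_i)+1$.

(c) If $a\le b$, then $\delta_a(X_j^y\|X_i)\le d(a)-d(b)+4^{y-b}$.

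(d) $\delta_x(-X_j\|X_i)\le d(x)+\frac12$.

*Proof.* (a) The side information estimates $X_j$ with mean square error $4^y$ per letter. Two Gaussian observations at levels $x\le y$ are equivalent to one at a level $x'\in[x-\frac12,x]$. Hence $E_x(X_j^y)=e(x')-e(y)$.

(b) Put $T=X_i+2^yZ'$ and $Y=V+X_i+2^xZ$. Then
$$I(V;Y|T,T_V)\le I(V;Y|T_V)+I(V;T|Y,T_V).$$
The last term is at most $h(T-Y|T_V)-h(2^yZ')\le\frac n2\log3$.

(c) Put $T=X_j+2^yZ'$ and $Y_{(x)}=X_i+X_j+2^xZ$. By the chain rule,
$$\delta_a(X_j^y\|X_i)=\delta_a(X_j\|X_i)-\tfrac1nI(T;Y_{(a)}).$$
Moreover $I(T;Y_{(a)})\ge I(T;Y_{(b)})\ge h(Y_{(b)})-h(Y_{(b)}-T)$. Since $e$ is nonincreasing,
$$h(Y_{(b)}-T)=h(X_i+2^bZ-2^yZ')\le h(X_i+2^bZ)+\tfrac n2\log(1+4^{y-b}).$$
So $\frac1nI(T;Y_{(a)})\ge\delta_b(X_j\|X_i)-4^{y-b}$. Each summand of $d$ is nonincreasing, and the claim follows.

(d) For independent vectors $A_1,A_2,A_3$ with densities,
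$$h(A_1-A_2)+h(A_3)\le h(A_1-A_2,A_2+A_3)=h(A_1+A_3,A_2+A_3)\le h(A_1+A_3)+h(A_2+A_3).$$
Apply this to $X_i$, $X_j$ and the third input of the triangle, each perturbed by independent noise of variance $4^x/2$. We get $E_x(X_i-X_j)+e(x-\frac12)-\frac12\le2e(x)+d(x)$. Finally use $e(x-\frac12)\ge e(x)$. ∎

## Appendix B: Proof of Proposition 1

In this appendix, $c'$ denotes constants that do not depend on $\sigma$. An entry of $V-V'$ has the form $\Delta=\xi+g\zeta$, where $\xi$ and $\zeta$ are independent integers. They satisfy
$$\Pr\{\xi=j\}\le\frac1\sigma,\qquad\Pr\{\zeta=j\}\le\frac{c'}\sigma\exp\Big(-\frac{j^2}{c'\sigma^2}\Big). \tag{15}$$
The second bound holds because $\zeta$ is within $m$ of a Gaussian variable of variance $2m\sigma^2$.

For $t\ge\frac14$, conditioning on $\zeta$ gives $\Pr\{|\Delta|\le t\}\le6t/\sigma$.

For $t<\frac14$, consider the integers $j$ for which $gj$ is within $t$ of an integer. By Definition 1, they are at least $(c/2t)^\theta$ apart. By (15), $\zeta$ lies among them with probability at most $c'(1/\sigma+t^\theta)$. Each such value allows only one value of $\xi$. Hence $\Pr\{|\Delta|\le t\}\le c'(\sigma^{-2}+t^\theta/\sigma)$.

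Put $t_0=\sigma^{1-2/\theta}\le1$. The two cases give $\Pr\{|\Delta|\le t\}\le c'(t/\sigma)^\theta$ for all $t\ge t_0$. The entries are independent, so
$$\Pr\{\|V-V'\|\le t\}\le c'(t/\sigma)^{\theta r},\qquad t\ge t_0 .$$
Since $\theta r>n+1$, the event $\|V-V'\|\ge t_0$ contributes a bounded amount to the expectation.

If $0<\|V-V'\|<t_0$, then some entry has $0<|\Delta|<t_0$. For that entry $\zeta\ne0$, and Definition 1 gives
$$|\zeta|\ge c^\theta\sigma^{2-\theta},\qquad\frac\sigma{\|V-V'\|}\le\frac{\sigma|\zeta|^{1/\theta}}c .$$
As $2-\theta>1$, the Gaussian tail in (15) makes this contribution bounded as well. ∎

## Appendix C: Proof of Proposition 2

Put $A'=A+3$, and fix an integer $\ell\ge\max\{\lambda,4A'+1\}/\epsilon$.

*1) Integer multiples add little entropy.* We claim that $\eta$ and a constant $\Lambda_0$ can be chosen so that
$$\delta_x\big(cX_j^y\,\|\,X_i^{y+\ell}\big)\le A' \tag{16}$$
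whenever $i,j\in\{1,2,3\}$ are distinct, $c$ is an integer with $|c|\le2^\ell$, and $a+\Lambda_0\le x\le y\le b-\Lambda_0$. The point is that the bound does not grow with $\ell$.

Put $W=X_j^y$ and $\eta'=\eta+4^{-\Lambda_0}$. Let $W^{(N)}$ be the sum of $N$ independent copies of $W$. By Lemmas 3(c) and 1(c),
$$\delta_a(W^{(N)}\|X_i)\le N\eta'. \tag{17}$$
Put $y^*=y+\frac12\log(N+1)$, so that $\operatorname{var}W^{(N+1)}\le4^{y^*}$. By Lemma 3(a),(b) and (17),
$$E_a(W^{(N+1)})\le E_a(X_i^{y^*})+\delta_a(W^{(N+1)}\|X_i^{y^*})\le E_a(W)+\tfrac12\log(N+1)+\tfrac32+(N+1)\eta'.$$
The increments $\delta_a(W\|W^{(k)})$, for $1\le k\le N$, are nonincreasing in $k$. They sum to $E_a(W^{(N+1)})-E_a(W)$. Hence
$$\delta_a(W\|W^{(N)})\le\frac{\log(N+1)+3}{2N}+2\eta'.$$

Let $1\le c\le2^\ell$ and $\Lambda_0\ge\ell/2$. Lemma 1(d), with $c$ equal parts, gives $\delta_x(cW\|W^{(cN)})\le c\,\delta_a(W\|W^{(N)})$. By Lemma 1(c) and (17),
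$$\delta_x(cW\|X_i)\le2^\ell\Big(\frac{\log(N+1)+3}{2N}+(N+2)\eta'\Big).$$
Choose $N$ large, and then $\eta$ small and $\Lambda_0$ large, so that the right side is at most 1.

For negative multipliers, let $k$ be the third member of the triangle. By Lemmas 1(c) and 3(d),
$$\delta_x(-cW\|X_i)\le\delta_x(-cW\|-X_k)+\delta_x(-X_k\|X_i)\le A+\tfrac32 .$$
Finally $\operatorname{var}(\pm cW)\le4^{y+\ell}$, so Lemma 3(b) gives (16).

*2) Expanding the gain in base $2^\ell$.* Put $\gamma=(\log|g|)^+$ and take
$$\Lambda=\Lambda_0+2\gamma+\ell+2A'+3 .$$
Let $J$ be the least positive integer with $J\ell>y-x+\gamma$. Then $(J-1)\ell\le y-x+\gamma$. So the level $x'=y-(J-1)\ell-1$ satisfies $a+\Lambda_0\le x'\le y$.

Put $W'=X_3^{y+\ell}$ and $W''=X_1^{y+2\ell}$. By (16) and Lemma 3(a),
$$\delta_{x'}(W''\|W')=\delta_{x'}(W'\|W'')+E_{x'}(W'')-E_{x'}(W')\le A'+\ell\alpha(y)+\tfrac12 .$$
Using (16) again,
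$$\delta_{x'}(2^\ell W'\|W')\le\delta_{x'}(2^\ell W'\|W'')+\delta_{x'}(W''\|W')\le\ell\alpha(y)+2A'+\tfrac12 .$$
Also $E_y(W')\le\ell+\frac12$, by Lemma 3(a).

Apply Lemma 2 with $V_i=X_i^y$, $W=W'$, $t_1=2^{y-x}$ and $t_2=g2^{y-x}$. Take $p_i$ to be $t_i$ rounded toward zero. The maxima in that lemma are at most $A'$, by (16). Therefore
$$\begin{aligned}E_x(X_1^y\oplus gX_2^y)&=E_y(t_1X_1^y\oplus t_2X_2^y)\\&\le(J-1)\big(\ell\alpha(y)+4A'+1\big)+\ell+2A'+3\\&\le(\alpha(y)+\epsilon)(y-x+\gamma)+\ell+2A'+3 .\end{aligned}$$
Since $\alpha(y)+\epsilon\le2$, this is at most $(\alpha(y)+\epsilon)(y-x)+\Lambda$. ∎
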